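\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Sy{\mathbb S}
\newcommand\CC{\mathbb C}
\newcommand\Y{\mathcal Y}
\newcommand\e{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\SO{\operatorname{SO}(3)}
\newcommand\WW{W^{2,2}_{\delta}(S,\R^3)}
\newcommand\wto{\rightharpoonup}
\newcommand\tB{\widetilde B}
\newcommand\tK{\widetilde K}
\newcommand\detp{{\det}_+}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
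\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\secf}{II}

\title{A homogenized nonlinear plate theory\\ at the critical scaling $h\sim\e^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic elastic plates in the bending regime when the thickness is comparable to the square of the period. We identify the $\Gamma$-limit for every material at moderate curvature, for smooth materials at large curvature in almost every direction, and for a class of materials at all deformations. Its density is not quadratic and is given by a von K\'arm\'an problem on one cell. An example shows that this formula can fail at intermediate curvature.
\end{abstract}

\section{Introduction}

In the bending regime, a thin plate with mid-plane $S\subset\R^2$ is described by an isometric immersion $u:S\to\R^3$. Its energy has the form
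\begin{equation}\label{eq:kirchhoff}
\int_S \overline Q(\secf(x'))\,dx',
\end{equation}
where $\secf$ is the second fundamental form of $u$. For homogeneous materials, Friesecke, James and M\"uller \cite{FJM1} obtained \eqref{eq:kirchhoff} as a $\Gamma$-limit of 3d elasticity.

For a composite of thickness $h$ and in-plane period $\e$, the density $\overline Q$ depends on how the two lengths compare. Hornung, Neukamm and Vel\v ci\'c \cite{HNV} treated $h\sim\e$ and $h\gg\e$, and Vel\v ci\'c \cite{Vel} treated $\e^2\ll h\ll\e$. In these cases $\overline Q$ is a quadratic form. For $h\ll\e^2$, Cherdantsev and Cherednichenko \cite{CC} arrived at the discontinuous density that Neukamm and Olbermann \cite{NO} had found by homogenizing the 2d theory. The remaining scaling $h\sim\e^2$ is stated as open in \cite{Vel,CC,BBNPR}, and we know of no later work on it. Vel\v ci\'c pointed out the difficulty: the square of the microscopic rotation now enters the strain at leading order, so oscillations on scales other than $\e$ may lower the energy.

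This article is about that scaling. We introduce a nonconvex one-cell formula and prove in Theorem~\ref{T:main} that it gives the $\Gamma$-limit at every deformation whose curvature lies in a set $\mathcal G_\kappa$, where $\kappa=\lim h/\e^2$. For every material allowed in \cite{HNV}, this set contains all curvatures up to an explicit multiple of $\kappa$. For smooth materials of arbitrary contrast, it also contains all large curvatures in every rational and almost every other direction. For a class of materials it contains all curvatures, which gives full $\Gamma$-convergence to a non-quadratic energy.

Some restriction is necessary. We exhibit a smooth laminate and a direction in which the formula is correct for small and for large curvature but wrong in between. This confirms that oscillations of longer period can be favorable. Outside $\mathcal G_\kappa$ we prove only lower and upper bounds, and the identification of the limit there remains open.

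The setting and the results are in Section~\ref{S:framework}. Section~\ref{S:strain} describes the limits of the nonlinear strain by stationary random fields, and Section~\ref{S:proof} contains the proof of the main theorem.

\section{General framework and main result}\label{S:framework}

We use the setting of \cite{HNV}. Thus $S\subset\R^2$ is a bounded Lipschitz domain with piecewise $C^1$ boundary, $I=(-\frac12,\frac12)$, $\Omega=S\times I$, $Y=[0,1)^2$ and $\Y=\R^2/\Z^2$. With $x=(x',x_3)$ and $\nabla_h=(\nabla',\frac1h\partial_3)$, the rescaled energy is
\[
\mathcal E^{h,\e}(u^h)=\int_\Omega W\big(\tfrac{x'}\e,\nabla_hu^h(x)\big)\,dx
\]
for $u^h\in H^1(\Omega,\R^3)$, and $+\infty$ elsewhere in $L^2(\Omega,\R^3)$.

\begin{assumption}\label{A:W}
The function $W:\R^2\times\R^{3\times3}\to[0,\infty]$ is measurable and $Y$-periodic in $y$. There are $c_1,c_2,\rho>0$ such that for almost every $y$ the map $W(y,\cdot)$ is continuous and
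\begin{align*}
&W(y,RF)=W(y,F)&&\text{for all $F$ and all }R\in\SO,\\
&W(y,F)\ge c_1\dist^2(F,\SO)&&\text{for all }F,\\
&W(y,F)\le c_2\dist^2(F,\SO)&&\text{if }\dist^2(F,\SO)\le\rho,\\
&W(y,\Id+G)=Q(y,G)+o(|G|^2)&&\text{as }G\to0,
\end{align*}
with a quadratic form $Q(y,\cdot)$.
\end{assumption}

\begin{assumption}\label{A:kappa}
The period $\e=\e(h)$ satisfies $h/\e^2\to\kappa\in(0,\infty)$ as $h\to0$.
\end{assumption}

We write $\Sy$ for the symmetric $2\times2$ matrices and $\mathcal C=\{A\in\Sy:\det A=0\}$. The upper left $2\times2$ block of $G\in\R^{3\times3}$ is $G''$, and $\iota$ extends a $2\times2$ matrix by zeros. The set of $W^{2,2}$ isometric immersions is $\WW$. For $u$ in this set, $n=\partial_1u\wedge\partial_2u$ is the normal, and $\secf=(\nabla'u)^t\nabla'n$ takes values in $\mathcal C$ almost everywhere.

The form $Q$ depends only on $\sym G$. For $X,B,K\in\Sy$ put
\begin{gather*}
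Q_2(y,X)=\CC(y)X:X=\min_{d\in\R^3}Q(y,\iota(X)+d\otimes e_3),\\
q(y,B,K)=Q_2(y,B)+\tfrac1{12}Q_2(y,K),
\end{gather*}
where $\CC(y)$ is a symmetric operator on $\Sy$. We have $c_1|X|^2\le Q_2(y,X)\le c_2|X|^2$.

\begin{definition}[Relaxation formula]\label{D:cell}
For $A\in\mathcal C$, $\kappa\in(0,\infty)$ and $N\in\N$ let
\[
Q^\kappa_N(A)=\inf\fint_{NY}q(y,B,K)\,dy,
\]
where
\begin{equation}\label{eq:BK}
B=\overline B+\sym\nabla\zeta+\frac1\kappa\Big(\frac12\nabla\varphi\otimes\nabla\varphi-\varphi A\Big),\qquad K=A+\nabla^2\varphi,
\end{equation}
and the infimum runs over $\overline B\in\Sy$ and $NY$-periodic $\zeta\in H^1_{\rm loc}(\R^2,\R^2)$, $\varphi\in H^2_{\rm loc}(\R^2)$. The one-cell density is $Q^\kappa=Q^\kappa_1$. We set
\[
\mathcal E_\kappa(u)=\int_SQ^\kappa(\secf)\,dx'\quad\text{for }u\in\WW,
\]
and $\mathcal E_\kappa=+\infty$ elsewhere in $L^2(\Omega,\R^3)$.
\end{definition}

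Here functions on $S$ are regarded as functions on $\Omega$. A term like $\varphi A$ also occurs for von K\'arm\'an shells with $h\sim\e^2$ \cite{HV}, where the cell problem is linear.

Let $\inc B=\dv\dv\cof B$. We call a pair of locally square integrable $\Sy$-valued fields \emph{$\kappa$-compatible} if it solves the Codazzi and Gauss equations
\begin{equation}\label{eq:GC}
\curl K=0,\qquad \kappa\inc B+\det K=0
\end{equation}
in distributions. We have
\begin{equation}\label{eq:inc}
\inc\sym\nabla\zeta=0,\quad \inc(\tfrac12\nabla\varphi\otimes\nabla\varphi)=-\det\nabla^2\varphi,\quad\inc(\varphi A)=\cof A:\nabla^2\varphi .
\end{equation}
Together with Fourier series, this shows that the pairs \eqref{eq:BK} are exactly the $NY$-periodic $\kappa$-compatible pairs for which $K$ has mean $A$. The substitution $(B,K)\mapsto(|a|B,aK)$ therefore gives
\begin{equation}\label{eq:scaling}
Q_N^\kappa(aA)=a^2Q_N^{\kappa/|a|}(A)\qquad(a\ne0).
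\end{equation}

We also need the densities of the two neighboring regimes. For $\e^2\ll h\ll\e$ the density is
\[
Q^\infty(A)=\frac1{12}\min_{\varphi\in H^2(\Y)}\int_YQ_2(y,A+\nabla^2\varphi)\,dy .
\]
For a unit vector $\nu$, let $\Pi_\nu$ be the orthogonal projection of $L^2(\Y)$ onto the functions with $\nu^\perp\cdot\nabla f=0$. It averages along the direction $\nu^\perp$. Put
\[
q_\nu=\Pi_\nu Q_2(\cdot,\nu\otimes\nu),\qquad k_\nu=\frac{q_\nu^{-1}}{\int_Yq_\nu^{-1}},\qquad K_\nu=k_\nu\,\nu\otimes\nu .
\]
Then $c_1/c_2\le k_\nu\le c_2/c_1$, and $k_\nu=1$ if $\nu$ has irrational slope. The density for $h\ll\e^2$ is
\[
Q^0(a\,\nu\otimes\nu)=\frac{a^2}{12}\int_YQ_2(y,K_\nu)\,dy .
\]
The pair $(0,aK_\nu)$ is $\kappa$-compatible for every $\kappa$, so $Q^\infty\le Q^\kappa\le Q^0$.

Two quantities govern the result. Write $\|\cdot\|_Y$ for the norm of $L^2(Y)$ and $\mathring H^2(\Y)$ for the functions in $H^2(\Y)$ of mean zero. Define
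\begin{align*}
\kappa_*(A)&=\frac{\sqrt{c_2}}{c_1}\big(Q^0(A)-Q^\infty(A)\big)^{1/2},\\
T(\nu)&=\min\Big\{\|\nabla^2\Psi\|_Y:\ \Psi\in\mathring H^2(\Y),\ \dv\dv\big(\tfrac16\CC K_\nu+\Psi\cof K_\nu\big)=0\Big\},
\end{align*}
with $T(\nu)=\infty$ if there is no such $\Psi$. Let $T_*=c_1^{3/2}c_2^{-1/2}$.

\begin{theorem}\label{T:main}
Let Assumptions~\ref{A:W} and~\ref{A:kappa} hold. There is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$, depending only on $W$ and vanishing on $[0,T_*]$, such that (i) and (ii) hold with
\[
\mathcal G_\kappa=\{A\in\mathcal C:\kappa_*(A)\le\kappa\}\cup\{a\,\nu\otimes\nu:\ T(\nu)<\infty,\ |a|\ge\kappa\,\omega(T(\nu))\}.
\]
\begin{enumerate}[(i)]
\item (Lower bound). Let $u^h-\fint_\Omega u^h\to u$ in $L^2(\Omega,\R^3)$, and suppose that $\ell=\liminf_{h\to0}h^{-2}\mathcal E^{h,\e}(u^h)$ is finite. Then $u\in\WW$ and
\[
\ell\ge\int_{\{\secf\in\mathcal G_\kappa\}}Q^\kappa(\secf)\,dx'+\int_{\{\secf\notin\mathcal G_\kappa\}}Q^{\kappa_*(\secf)}(\secf)\,dx' .
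\]
\item (Upper bound). Each $u\in\WW$ is the $L^2$-limit of deformations $u^h$ with
\[
\limsup_{h\to0}h^{-2}\mathcal E^{h,\e}(u^h)\le\int_S\inf_NQ_N^\kappa(\secf)\,dx'\le\mathcal E_\kappa(u).
\]
\end{enumerate}
In particular, the $\Gamma$-limit exists and equals $\mathcal E_\kappa(u)$ at every $u$ with $\secf\in\mathcal G_\kappa$ almost everywhere.
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item (Failure of the one-cell formula). There are a density $W$ with smooth $Q$ and a matrix $A=a\,\nu\otimes\nu$ with $T(\nu)<\infty$ such that $\inf_NQ^\kappa_N(A)<Q^\kappa(A)$. For this material, $\mathcal E_\kappa$ is not the $\Gamma$-limit at the cylinder with $\secf=A$.
\end{enumerate}
\end{theorem}

Let us describe $\mathcal G_\kappa$. Since $Q^0-Q^\infty\le\frac1{12}(c_2-c_1)|A|^2$, it contains every $A\in\mathcal C$ with
\[
c_2(c_2-c_1)|A|^2\le12\,c_1^2\kappa^2 .
\]
This requires no regularity of the material. The equation defining $T(\nu)$ reads
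\[
(\nu^\perp\cdot\nabla)^2(k_\nu\Psi)=-\tfrac16\dv\dv(\CC K_\nu).
\]
Its right-hand side has no Fourier modes parallel to $\nu$, because $k_\nu q_\nu$ is constant. If $Q$ is smooth, Fourier series thus give $T(\nu)<\infty$ for all rational and all Diophantine directions. For general $Q$ they show that $T$, and hence $\mathcal G_\kappa$, is Borel.

\begin{corollary}\label{C:full}
Suppose that $Q_2(y,X)=Q_*(X)+\sigma(y)\det X$, where $Q_*$ does not depend on $y$, $\sigma\in\mathring H^2(\Y)$ and $\|\nabla^2\sigma\|_Y\le12\,T_*$. Then for every $\kappa\in(0,\infty)$ the functionals $h^{-2}\mathcal E^{h,\e}$ $\Gamma$-converge to $\mathcal E_\kappa$ on all of $L^2(\Omega,\R^3)$.
\end{corollary}

Indeed, $k_\nu=1$ and $\Psi=-\sigma/12$ is admissible for every $\nu$, so $\mathcal G_\kappa=\mathcal C$. Isotropic plates with constant flexural rigidity and oscillating Poisson ratio have a form $Q_2$ of this type.

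Equi-coercivity is provided by part (a) of the following known result.

\begin{theorem}[{\cite[Theorem 4.1]{FJM1}, \cite[Theorem 6]{FJM2}}]\label{T:FJM}
\leavevmode
\begin{enumerate}[(a)]
\item If $\|\dist(\nabla_hu^h,\SO)\|_{L^2(\Omega)}\le Ch$, then along a subsequence $u^h-\fint u^h\to u$ and $\nabla_hu^h\to(\nabla'u,n)$ in $L^2(\Omega)$, for some $u\in\WW$.
\item Let $D\subset\R^2$ be a bounded Lipschitz domain, let $t>0$ be small and let $U\in H^1(D\times I,\R^3)$. There are $R:D\to\SO$ and $\widetilde R\in H^1(D,\R^{3\times3})$ with
\[
\|\nabla_tU-R\|_{L^2}+\|R-\widetilde R\|_{L^2}+t\|\nabla\widetilde R\|_{L^2}\le C(D)\|\dist(\nabla_tU,\SO)\|_{L^2}.
\]
\end{enumerate}
\end{theorem}

The proof of the lower bound has two parts. First, any fixed block of cells is a von K\'arm\'an plate, so local limits of the strain satisfy \eqref{eq:GC}. A two-scale limit would average these local limits and lose the nonlinear Gauss equation. We keep their full distribution, following the idea of Young measures on micropatterns of Alberti and M\"uller \cite{AM}.

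Second, we compare such a distribution with the one-cell minimizer, using the Airy stress function $\Phi$ of the minimizer as a multiplier for the Gauss equation. If $\Phi$ is small, the resulting Lagrangian is convex. This resembles the use of the determinant to justify the Cauchy--Born rule and one-cell formulas near the rotations \cite{FT,CDKM,NS}. At large curvature $\Phi$ need not be small. There we replace convexity by the rigidity of developable surfaces and an inequality of \v Sver\'ak \cite{Sv}.

Finally, we note that $Q^\kappa$ passes from $Q^\infty$ to $Q^0$ as the curvature grows. Testing with the corrector of $Q^\infty$ gives $Q^\kappa(A)=Q^\infty(A)+O(|A|^4)$ as $A\to0$. If $T(\nu)<\infty$, then $Q^0-Q^\kappa$ is bounded on the line $\R\,\nu\otimes\nu$, by \eqref{eq:scaling} and Step~3 in the proof of Proposition~\ref{P:cell}.

Moreover, $Q^\kappa(A)>Q^\infty(A)$ whenever $Q^0(A)>Q^\infty(A)$. Otherwise a minimizer would have $B=0$. Lemma~\ref{L:cyl} would then give $K=k\,\nu\otimes\nu$ with $k=\Pi_\nu k$, and such a field has energy at least $Q^0(A)$ by Cauchy--Schwarz. So $Q^\kappa$ is not homogeneous of degree two unless $Q^0=Q^\infty$. In Corollary~\ref{C:full} we have $\dv\dv(\CC A)=\frac12\cof A:\nabla^2\sigma$, and therefore $Q^0=Q^\infty$ only if $\sigma=0$.

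\section{Stationary limits of the nonlinear strain}\label{S:strain}

Let $\mathcal H$ be the Hilbert space of pairs $\xi=(B,K):\R^2\to\Sy\times\Sy$ with
\[
\|\xi\|^2=\int_{\R^2}|\xi(y)|^2(1+|y|)^{-3}\,dy<\infty .
\]
A measure on $\mathcal H$ is \emph{stationary} if it is invariant under the shifts $\xi\mapsto\xi(\cdot+z)$, $z\in\Z^2$. Given a probability measure $P$ on $\mathcal H$, we write
\[
\langle f\rangle=\int_{\mathcal H}\int_Yf\,dy\,dP,\qquad J(P)=\langle q(y,B,K)\rangle,\qquad [K]_N(y)=\fint_{y+NY}K .
\]
For $X\in\Sy$ let $\detp X=\det X$ if $X$ is positive semidefinite, and $\detp X=0$ otherwise. This function is continuous.

\begin{definition}\label{D:P}
For $A\in\mathcal C$, the class $\mathcal P_\kappa(A)$ consists of the stationary Borel probability measures on $\mathcal H$ with the following properties.
\begin{enumerate}[(a)]
\item $\langle|B|^2+|K|^2\rangle<\infty$ and $\langle K\rangle=A$.
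\item Almost every pair is $\kappa$-compatible on $\R^2$.
\item For all $N\in\N$, all positive definite $H\in\Sy$ and both signs,
\begin{equation}\label{eq:P3}
\big\langle\det([K]_N-A)\big\rangle=0,\qquad\big\langle\detp\big(H\pm([K]_N-A)\big)\big\rangle\ge\det H .
\end{equation}
\end{enumerate}
\end{definition}

The Dirac mass at a $Y$-periodic pair \eqref{eq:BK} belongs to $\mathcal P_\kappa(A)$, since $[K]_N=A$ for such a pair.

\begin{proposition}\label{P:strain}
Let $u^h$, $u$ and $\ell$ be as in Theorem~\ref{T:main}(i). Then $u\in\WW$, and there is a measurable family of measures $P_{x'}\in\mathcal P_\kappa(\secf(x'))$, defined for almost every $x'\in S$, such that
\[
\int_SJ(P_{x'})\,dx'\le\ell .
\]
\end{proposition}

The first lemma is the identification of the von K\'arm\'an strain from \cite{FJM2}, written in our variables. We include the short proof.

\begin{lemma}\label{L:vK}
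Let $D\supset Y$ be an open square and $t=h/\e$. Let $U^h\in H^1(D\times I,\R^3)$ satisfy
\[
\|\dist(\nabla_tU^h,\SO)\|_{L^2}\le Ch,\qquad\int_{Y\times I}\nabla_tU^h\to\overline R .
\]
Put $E^h=h^{-1}\big(\sqrt{(\nabla_tU^h)^t\nabla_tU^h}-\Id\big)$ and suppose that, weakly in $L^2(D)$,
\[
\int_I(E^h)''dx_3\wto B,\quad12\int_Ix_3(E^h)''dx_3\wto K,\quad\frac{12}h\int_Ix_3\nabla'U^hdx_3\wto L .
\]
Then $(B,K)$ is $\kappa$-compatible on $D$, and $L=(\overline Re_1,\overline Re_2)K$.
\end{lemma}

\begin{proof}
Take $R^h,\widetilde R^h$ from Theorem~\ref{T:FJM}(b). Since $h/t=\e$, Poincar\'e's inequality gives constant rotations $\overline R^h\to\overline R$ with $\|\widetilde R^h-\overline R^h\|_{H^1}\le C\e$. Replacing $U^h$ by $(\overline R^h)^tU^h$, we may assume that $\overline R^h=\Id$. Write
\[
R^h=\Id+\e Z^h,\qquad\nabla_tU^h=\Id+\e Z^h+hG^h .
\]
Along a subsequence, $G^h\wto G$ and $Z^h\to Z$ in $L^2$, with $Z\in H^1$. As $R^h$ is a rotation, $\sym Z^h=-\frac\e2(Z^h)^tZ^h$. In particular $Z$ is skew. The inequality $|\sqrt{F^tF}-\sym F|\le C|F-\Id|^2$, applied to $F=(R^h)^t\nabla_tU^h$, shows that $E^h\wto\sym G$.

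Because $h/\e\to0$, the first two columns of $Z$ are a limit of gradients. Hence the skew matrix $Z''$ is constant, and $(Z_{31},Z_{32})=\nabla v$ with $v\in H^2(D)$. The fields
\[
\frac1{\e^2}\sym\Big(\int_I\nabla_tU^hdx_3-\Id\Big)''=-\frac12\big((Z^h)^tZ^h\big)''+\frac h{\e^2}\int_I\sym(G^h)''dx_3
\]
are symmetrized gradients. They converge in distributions to $\kappa B-\frac12\nabla v\otimes\nabla v$ plus a constant. So $\kappa\inc B+\det\nabla^2v=0$ by \eqref{eq:inc}.

An integration by parts in $x_3$ gives
\[
\frac{12}h\int_Ix_3U^hdx_3-\frac{e_3}\e=\frac6\e\int_I\Big(\frac14-x_3^2\Big)\Big(\frac1t\partial_3U^h-e_3\Big)dx_3\to Ze_3=-(\nabla v,0)
\]
in $L^2$. Thus $L$ has upper block $-\nabla^2v$ and third row zero. This upper block is also $12\int_Ix_3G''dx_3$, whose symmetric part is $K$. Hence $K=-\nabla^2v$, and both claims follow.
\end{proof}

We recall the facts on Young measures that we use. For a separable Hilbert space $\mathcal X$ with orthonormal basis $(f_i)$, equip
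\[
\widehat{\mathcal X}=\{(\xi,r)\in\mathcal X\times[0,\infty):\|\xi\|\le r\}
\]
with the metric $\sum_i2^{-i}|(\xi-\xi',f_i)|+|r-r'|$. Convergence then means weak convergence of $\xi$ together with convergence of $r$, and the sets $\{r\le C\}$ are compact. If measurable maps $\Xi^h:S\to\widehat{\mathcal X}$ have $r$-components bounded in $L^2$, a subsequence generates a Young measure $(\pi_{x'})$ consisting of probability measures. Integrals of nonnegative lower semicontinuous integrands are lower semicontinuous along this subsequence. Continuous integrands pass to the limit if they are equi-integrable. For almost every $x'$, the support of $\pi_{x'}$ consists of cluster points of $\Xi^h(x')$. See \cite{Bal}.

We also use the theorem of Kinderlehrer and Pedregal \cite{KP}. If gradients bounded in $L^2$ generate a Young measure, then almost every member of it is a \emph{homogeneous $H^1$ gradient Young measure}. Such a measure, with barycenter $A$, is generated on $Y$ by fields $A+\nabla\psi_j$, where $\psi_j\in H^1_0$ and $|\nabla\psi_j|^2$ is equi-integrable. The inequality in the next lemma is due to \v Sver\'ak \cite{Sv}.

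\begin{lemma}\label{L:Sverak}
Let $\lambda$ be a homogeneous $H^1$ gradient Young measure carried by $\Sy$, with barycenter $A$. For positive definite $H\in\Sy$,
\[
\int\det(X-A)\,d\lambda(X)=0,\qquad\int\detp\big(H\pm(X-A)\big)\,d\lambda(X)\ge\det H .
\]
\end{lemma}

\begin{proof}
The skew part of $\nabla\psi_j$ tends to zero in measure, hence in $L^2$. By Fourier series there are $\varphi_j\in C^\infty(\Y)$ with $\nabla\psi_j-\nabla^2\varphi_j\to0$ in $L^2$. So it is enough to show, for $\varphi\in C^\infty(\Y)$, that
\[
\int_Y\det\nabla^2\varphi=0,\qquad\int_Y\detp(H+\nabla^2\varphi)\ge\det H .
\]
The identity follows from \eqref{eq:inc}. For the inequality let $f(y)=\frac12Hy\cdot y+\varphi(y)$. Minimizing $f(y)-p\cdot y$ shows that $\nabla f$ maps $\{\nabla^2f\ge0\}$ onto $\R^2$. Hence the $H\Z^2$-translates of $\nabla f(Y\cap\{\nabla^2f\ge0\})$ cover the plane, and this set has area at least $\det H$. The area formula concludes the proof.
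\end{proof}

The remainder in the expansion of $W$ will be measured by
\[
\vartheta(y,s)=\sup_{0<|G|\le s}|G|^{-2}\,|W(y,\Id+G)-Q(y,G)| .
\]
It is at most $c_2$ for $s^2\le\rho$. By dominated convergence,
\begin{equation}\label{eq:rem}
\int_Y\vartheta(y,s)\,dy\to0\qquad\text{as }s\to0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:strain}]
\textbf{Step 1.} We pass to a subsequence along which the energies tend to $\ell$ and Theorem~\ref{T:FJM}(a) applies. Then $u\in\WW$. Let
\[
E^h=\frac{\sqrt{(\nabla_hu^h)^t\nabla_hu^h}-\Id}h,\qquad\eta_h=\Big(\int_Y\vartheta(y,\sqrt h)\,dy\Big)^{1/2}.
\]
Let $\chi^h$ be the indicator function of the set where $\dist(\nabla_hu^h,\SO)\le\sqrt h$ and $\vartheta(x'/\e,\sqrt h)\le\eta_h$. On $S$ define
\begin{align*}
B^h&=\int_I\chi^h(E^h)''dx_3,&K^h&=12\int_Ix_3\chi^h(E^h)''dx_3,\\
n^h&=\frac{12}h\int_Ix_3u^hdx_3,&m^h&=\frac1h\Big(\int_I\dist^2(\nabla_hu^h,\SO)\,dx_3\Big)^{1/2},
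\end{align*}
and put $L^h=\nabla'n^h$. The fields $B^h,K^h,m^h$ are bounded in $L^2(S)$. So is $L^h$, by Theorem~\ref{T:FJM}(b). Since $n^h=6\int_I(\frac14-x_3^2)\frac1h\partial_3u^h\,dx_3$, we have $n^h\wto n$ in $H^1(S)$.

Where $\chi^h=1$, frame indifference gives
\[
h^{-2}W(\tfrac{x'}\e,\nabla_hu^h)\ge Q(\tfrac{x'}\e,E^h)-\eta_h|E^h|^2 .
\]
The field $B^h+x_3K^h$ is the orthogonal projection of $\chi^h(E^h)''$ onto the affine functions of $x_3$. Therefore
\begin{equation}\label{eq:taylor}
\limsup_{h\to0}\int_Sq(\tfrac{x'}\e,B^h,K^h)\,dx'\le\ell .
\end{equation}

\textbf{Step 2.} Extend $B^h,K^h,L^h,m^h$ by zero. Let $x'_\e\in\e\Z^2$ be the point with $x'\in x'_\e+\e Y$, and set
\[
\xi^h(x')=(B^h,K^h,L^h,m^h)(x'_\e+\e\,\cdot\,).
\]
We regard $\xi^h(x')$ as an element of the $L^2$-space $\mathcal X$ with weight $(1+|y|)^{-3}$. The weight is summable over lattice translates, so $\int_S\|\xi^h(x')\|^2dx'\le C$. A subsequence of $(\xi^h,\|\xi^h\|)$ generates a Young measure $(\pi_{x'})$ on $\widehat{\mathcal X}$. Let $P_{x'}$ be the law of $(B,K)$ under $\pi_{x'}$.

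For $z\in\Z^2$, the shift of $\xi^h(x')$ by $z$ is $\xi^h(x'+\e z)$. Translation of the argument by $\e z\to0$ does not change the Young measure. So $P_{x'}$ is stationary for almost every $x'$.

The functional $\xi\mapsto\int_Yq(y,B,K)\,dy$ is weakly lower semicontinuous. Its value at $\xi^h(x')$ is the mean of $q(\cdot/\e,B^h,K^h)$ over the cell containing $x'$. Hence \eqref{eq:taylor} gives $\int_SJ(P_{x'})\,dx'\le\ell$. In particular the second moments are finite.

\textbf{Step 3.} The cell means of $\nabla_hu^h$ converge to $(\nabla'u,n)$ in $L^2_{\rm loc}(S)$. We may assume that they converge almost everywhere. Fix a typical $x'$ and a point in the support of $\pi_{x'}$. Along a subsequence, $\xi^h(x')$ is bounded and converges weakly to the corresponding fields $(B,K,L,m)$.

On any square $D\supset Y$, apply Lemma~\ref{L:vK} to
\[
U^h(y,x_3)=\e^{-1}u^h(x'_\e+\e y,x_3).
\]
The required energy bound is the bound on the last component of $\xi^h(x')$. The factor $\chi^h$ does not affect the weak limits, because by Chebyshev's inequality it vanishes only on a subset of $D\times I$ of measure at most $C(h+\eta_h)$. We conclude that, $\pi_{x'}$-almost surely,
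\[
(B,K)\text{ is $\kappa$-compatible on }\R^2,\qquad L=\nabla'u(x')K .
\]
The cell means of $L^h$ converge weakly to $\nabla'n$. Hence $\langle L\rangle=\nabla'n(x')$ and $\langle K\rangle=\secf(x')$.

\textbf{Step 4.} Fix $N$. The functions $x'\mapsto\fint_{x'+\e NY}n^h$ are bounded in $H^1_{\rm loc}(S)$. Their gradient at $x'_\e+\e y$, $y\in Y$, is $[L]_N(y)$ evaluated at $\xi^h(x')$. As $\xi^h$ is constant on cells, these gradients generate the Young measure given by the law of $[L]_N(y)$ under $\pi_{x'}\otimes dy$. For almost every $x'$ this law is a homogeneous $H^1$ gradient Young measure. Multiplication by the constant matrix $\nabla'u(x')^t$ shows that the law of $[K]_N(y)$ is one too. Lemma~\ref{L:Sverak} now gives \eqref{eq:P3}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We begin by comparing $J$ with the one-cell problem. Call $(B_0,K_0,\Phi)$ a \emph{balanced triple} for $(\kappa,A)$ if $(B_0,K_0)$ is $Y$-periodic and $\kappa$-compatible, $\int_YK_0=A$, $\Phi\in\mathring H^2(\Y)$, and
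\begin{equation}\label{eq:M}
\dv\dv M=0,\qquad\text{where }M=\tfrac16\CC K_0+\Phi\cof K_0 .
\end{equation}
For example, $(0,aK_\nu,\Psi)$ is balanced for $(\kappa,a\,\nu\otimes\nu)$ if $\Psi$ is admissible in the definition of $T(\nu)$.

\begin{lemma}\label{L:airy}
Let $A\in\mathcal C$.
\begin{enumerate}[(a)]
\item The infimum defining $Q^\kappa(A)$ is attained. Every minimizer belongs to a balanced triple $(B_0,K_0,\Phi)$ with
\begin{equation}\label{eq:airy}
2\CC B_0+\kappa\cof\nabla^2\Phi=0 .
\end{equation}
In particular,
\begin{equation}\label{eq:airybound}
\kappa^2\|\nabla^2\Phi\|_Y^2\le4c_2\int_YQ_2(y,B_0)\,dy .
\end{equation}
\item Let $(B_0,K_0,\Phi)$ be any balanced triple and $P\in\mathcal P_\kappa(A)$. With $\tB=B-B_0$ and $\tK=K-K_0$,
\begin{multline}\label{eq:expand}
J(P)=\int_Yq(y,B_0,K_0)\,dy+\big\langle q(y,\tB,\tK)+\Phi\det\tK\big\rangle\\
+\big\langle(2\CC B_0+\kappa\cof\nabla^2\Phi):\tB\big\rangle .
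\end{multline}
\item If $\Phi\in\mathring H^2(\Y)$ and $\|\nabla^2\Phi\|_Y\le2c_1$, then $|\Phi(y)\det X|\le\frac34\cdot\frac1{12}Q_2(y,X)$ for all $X\in\Sy$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The energy is convex and coercive in $(B,K)$. The equations \eqref{eq:GC} are closed under weak $L^2$-convergence, by the weak continuity of the determinant on curl-free fields. So a minimizer exists.

Varying $\overline B$ and $\zeta$ shows that $\CC B_0$ has mean zero and is divergence free. This gives $\Phi\in\mathring H^2(\Y)$ with \eqref{eq:airy}, and \eqref{eq:airybound} follows from $|\CC X|^2\le c_2Q_2(y,X)$. Now vary $\varphi$ in a direction $\psi\in C^\infty(\Y)$. The derivative $\dot B$ of $B$ satisfies $\kappa\inc\dot B=-\cof K_0:\nabla^2\psi$. Hence, by \eqref{eq:airy},
\[
0=\int_Y2\CC B_0:\dot B+\tfrac16\CC K_0:\nabla^2\psi=\int_YM:\nabla^2\psi .
\]

(b) Almost surely,
\begin{equation}\label{eq:diff}
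\curl\tK=0,\qquad\kappa\inc\tB+\cof K_0:\tK+\det\tK=0 .
\end{equation}
By stationarity, the expectations of $\tB$ and $\tK$ lie in $L^2(\Y)$, and that of $\det\tK$ lies in $L^1(\Y)$. We may test the expectation of the second equation with $\Phi\in H^2(\Y)\subset C(\Y)$. This gives
\[
\big\langle\kappa\cof\nabla^2\Phi:\tB+\Phi\cof K_0:\tK+\Phi\det\tK\big\rangle=0 .
\]
The expectation of $\tK$ is curl free with mean zero, so it is the Hessian of a periodic function. Thus $\langle M:\tK\rangle=0$. Expanding $q$ around $(B_0,K_0)$ and using these two identities gives \eqref{eq:expand}.

(c) We have $\sum_{z\in\Z^2\setminus\{0\}}|z|^{-4}=6.026\ldots<(\pi^2/4)^2$. Cauchy--Schwarz in Fourier space gives $\|\Phi\|_\infty\le\frac1{16}\|\nabla^2\Phi\|_Y\le c_1/8$. Now use $|\det X|\le\frac12|X|^2$.
\end{proof}

For large curvature we need a Sobolev version of the cylinder theorem of Hartman and Nirenberg \cite{HN}.

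\begin{lemma}\label{L:cyl}
If $K\in L^2_{\rm loc}(\R^2,\Sy)$ is curl free and $\det K=0$, then $K=k\,p\otimes p$ for a constant unit vector $p$ and a function $k$ with $p^\perp\cdot\nabla k=0$.
\end{lemma}

\begin{proof}
Write $K=\nabla f$. By Pakzad's theorem on $H^1$ maps with symmetric singular gradient \cite{Pak}, $f$ is continuous, and each point of a disc has either a neighborhood or a chord through it on which $f$ is constant. Let $V$ be the closed set of points at which $f$ is not locally constant. We may assume $V\ne\emptyset$. Letting the disc grow, we find through each point of $V$ a line on which $f$ is constant.

Suppose that two of these lines cross. Then each of the others meets one of them, so $f$ is constant on $V$. Every component of $\R^2\setminus V$ has its boundary in $V$, so $f$ is constant everywhere, a contradiction. Hence the lines have a common direction $p^\perp$. A line of this direction either meets $V$ or lies in $\R^2\setminus V$. In both cases $f$ is constant on it.
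\end{proof}

The next lemma replaces Lemma~\ref{L:airy}(c) when $\Phi$ is bounded but not small.

\begin{lemma}\label{L:stable}
Let $\kappa_j\to0$, and let $(B_j,K_j,\Phi_j)$ be balanced triples for $(\kappa_j,A_j)$, $A_j\in\mathcal C$. Suppose that $\Phi_j$ is bounded in $H^2(\Y)$ and that $K_j\to K_*=k_*\,\nu\otimes\nu$ in $L^2(\Y)$, where $\int_Yk_*=1$ and $c_1/c_2\le k_*\le c_2/c_1$. Then for all large $j$ and all $P\in\mathcal P_{\kappa_j}(A_j)$,
\begin{equation}\label{eq:stable}
\big\langle\Phi_j\det\tK\big\rangle\ge-\tfrac45\big\langle q(y,\tB,\tK)\big\rangle,
\end{equation}
where $\tB=B-B_j$ and $\tK=K-K_j$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:stable} fails for measures $P_j$ along a subsequence. Then $d_j=\langle q(y,\tB,\tK)\rangle>0$. Let $\mu_j$ be $1/d_j$ times the law of $\xi=(\tB,\tK)$. This measure is stationary, satisfies $\int\|\xi\|^2d\mu_j\le C$, and is carried by solutions of
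\begin{equation}\label{eq:diffj}
\curl\tK=0,\qquad\kappa_j\inc\tB+\cof K_j:\tK+\det\tK=0 .
\end{equation}
We may assume that $\Phi_j\to\Phi$ uniformly. We shall reach a contradiction by showing that $d_j^{-1}\langle\Phi_j\det\tK\rangle$ has a subsequential limit that is at least $-\frac34$. Throughout the proof, $A=\nu\otimes\nu$, and the indices $1,2$ refer to the frame $(\nu,\nu^\perp)$.

\textbf{Step 1.} Let $\xi_j=(\tB_j,\tK_j)$ solve \eqref{eq:diffj}, with $r_j=\|\xi_j\|>0$ and $\tK_j/r_j\wto Z$ along a subsequence. We use the weak continuity of the determinant and the strong convergence of $K_j$ in three cases.

If $r_j\to r\in(0,\infty)$, then $K_*+rZ$ has determinant zero, and Lemma~\ref{L:cyl} applies to it.

If $r_j\to\infty$, division by $r_j^2$ gives $\det Z=0$. By Lemma~\ref{L:cyl}, also $\det[Z]_N=0$.

If $r_j\to0$, division by $r_j$ gives $Z_{22}=0$. Since $Z$ is curl free, $Z_{12}=g(y_1)$ and $Z_{11}=f(y_1)+y_2g'(y_1)$. The integral $\int y_2^2(1+|y|)^{-3}dy_2$ diverges, so $g'=0$. Thus $\det Z=\det[Z]_N=-g^2$ is a nonpositive constant.

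\textbf{Step 2.} Lift $\mu_j$ to the locally compact space $\widehat{\mathcal H}\cap\{r>0\}$ by setting $r=\|\xi\|$, ignoring any mass at $\xi=0$. A subsequence converges vaguely to a measure $\widehat\mu$ with $\int r^2d\widehat\mu\le C$. Let $\mu$ be the image of $\widehat\mu$ under $(\xi,r)\mapsto\tK$, restricted to $\{\tK\ne0\}$. It is $\sigma$-finite, but may have infinite mass.

The measure $\mu$ is stationary. To see this, take a bounded continuous function of finitely many bounded linear functionals of $\tK$ that vanishes near the origin. It vanishes for small $r$, and $\mu_j(r\ge r_0)\le C/r_0^2$. So its $\mu_j$-integrals converge to its $\mu$-integral. Such functions determine $\mu$, and their class is shift invariant.

By Step~1, the field $K=K_*+\tK$ has the form $k\,p\otimes p$ of Lemma~\ref{L:cyl} for $\mu$-almost every $\tK$. By lower semicontinuity,
\begin{equation}\label{eq:b}
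\int b\,d\mu\le1,\qquad\text{where }b=\frac1{12}\int_YQ_2(y,\tK)\,dy .
\end{equation}

Choose $\chi\in C_c^\infty(\R^2)$ with $\sum_{z\in\Z^2}\chi(\cdot+z)=1$. For positive definite $H$ let
\[
\gamma(X)=\detp(H+X)-\det(H+X).
\]
This function vanishes near $0$, and $|\gamma(X)|\le|\det X|+C(1+|X|)$. Consider
\[
F_1=\int_{\R^2}\chi\Phi\det\tK,\qquad F_2=\int_Y\det[\tK]_N,\qquad F_3=\int_Y\gamma([\tK]_N).
\]
These functionals are bounded by $Cr^2$ in absolute value, and they are sequentially weakly continuous on curl-free fields. Since $[\tK]_N=[K]_N-A_j$ under $P_j$, Definition~\ref{D:P} gives
\[
\int F_1\,d\mu_j=d_j^{-1}\langle\Phi_j\det\tK\rangle+o(1),\qquad\int F_2\,d\mu_j=0,\qquad\int F_3\,d\mu_j\ge0 .
\]
Along solutions of \eqref{eq:diffj} with $r_j\to0$ or $r_j\to\infty$, Step~1 and $\int\chi\Phi=0$ imply
\[
F_1/r_j^2\to0,\qquad\limsup F_2/r_j^2\le0,\qquad F_3/r_j^2\to0 .
\]
Hence the $\mu_j$-integrals of $|F_1|$, $F_2^+$ and $|F_3|$ over $\{r\notin[\delta,1/\delta]\}$ tend to zero as first $j\to\infty$ and then $\delta\to0$. On the remaining region we use vague convergence, with a continuous cut-off in $r$. We obtain
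\begin{equation}\label{eq:limit}
d_j^{-1}\langle\Phi_j\det\tK\rangle\to\int\!\!\int_Y\Phi\det\tK\,dy\,d\mu,
\end{equation}
together with $\int F_2\,d\mu\ge0$ and $\int F_3\,d\mu\ge0$.

By the mean ergodic theorem, $[\tK]_N(0)$ converges in $L^2(\mu)$ as $N\to\infty$. We write the shift invariant limit as $\overline K-A$. For $y\in Y$, the difference $[\tK]_N(y)-[\tK]_N(0)$ involves only $O(N)$ cells, so its $L^2(\mu)$-norm is $O(1/N)$. The matrix $\overline K$ is a limit of averages of $K$, hence a multiple of $p\otimes p$. Therefore $\det(\overline K-A)=-\overline K_{22}$, and letting $N\to\infty$ yields
\begin{equation}\label{eq:two}
\int\overline K_{22}\,d\mu\le0,\qquad\int\gamma(\overline K-A)\,d\mu\ge0 .
\end{equation}
Both integrands belong to $L^1(\mu)$.

\textbf{Step 3.} Let
\[
M=\tfrac16\CC K_*+\Phi\cof K_*,\qquad\overline M=\int_YM,\qquad J_*=\frac1{12}\int_YQ_2(y,K_*).
\]
Then $\dv\dv M=0$, and so $\overline M_{11}=\int_YM:K_*=2J_*>0$. For a number $m>\overline M_{22}$, to be fixed in Step~4, put $\Lambda=\overline M-m\,\nu^\perp\otimes\nu^\perp$. Then $\Lambda_{22}<0$ and $\det\Lambda<0$. For $X\in\mathcal C$ we have
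\begin{equation}\label{eq:detX}
\det(X+s\cof\Lambda)=s(\Lambda:X+s\det\Lambda).
\end{equation}
Choose $s>0$ so small that $H=A+s\cof\Lambda$ is positive definite and $s|\det\Lambda|\le J_*/2$.

Let $O$ be the set where $\overline K+s\cof\Lambda$ is not positive semidefinite. It is shift invariant. It has finite measure, because $|\overline K-A|$ is bounded below on it. Off $O$ we have $\overline K_{11}\ge-s\Lambda_{22}>0$, so $\overline K$ is a positive multiple of $p\otimes p$. There \eqref{eq:detX} also gives $\Lambda:\overline K\ge0$. Thus
\begin{equation}\label{eq:angle}
\overline K_{22}\ge0\quad\text{and}\quad p_2^2\le|\overline M|/m\qquad\text{off }O .
\end{equation}
The first inequality in \eqref{eq:two} now gives $\int_O\overline K_{22}\,d\mu\le0$. The second reads $\int_O(\Lambda:\overline K+s\det\Lambda)\,d\mu\le0$. Together they imply
\begin{equation}\label{eq:MO}
\int_O\overline M:\overline K\,d\mu\le\tfrac12J_*\,\mu(O).
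\end{equation}

Since $\det K=\det K_*=0$, we have $\det\tK=-\cof K_*:K$. Hence
\[
b+\int_Y\Phi\det\tK=\frac1{12}\int_YQ_2(y,K)+J_*-\int_YM:K .
\]
The field $\int_OK\,d\mu$ is periodic and curl free, with mean $\int_O\overline K\,d\mu$. So the integral over $O$ of $\int_YM:K$ is the left-hand side of \eqref{eq:MO}. Using $b\le\frac16\int_YQ_2(y,K)+2J_*$, we conclude that
\begin{equation}\label{eq:onO}
\int_O\int_Y\Phi\det\tK\,dy\,d\mu\ge-\frac34\int_Ob\,d\mu .
\end{equation}

\textbf{Step 4.} Off $O$, the matrix $p\otimes p=\overline K/|\overline K|$ is shift invariant. Put $\beta=|p_2|$. Then $\det\tK=-\beta^2k_*k$. Applying $\tK$ to $p^\perp$ gives $k_*\beta\le|\tK|$, and taking its trace gives $|k-k_*|\le\sqrt2|\tK|$. As $\Phi$ has mean zero and $k_*k-1=k_*(k-k_*)+(k_*^2-1)$,
\begin{equation}\label{eq:beta}
\Big|\int_Y\Phi\det\tK\Big|\le C\beta^2\big(\|\tK\|_Y+\|k_*-1\|_Y\big)\le C\beta\big(\|\tK\|_Y^2+\|k_*-1\|_Y^2\big).
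\end{equation}
The constant does not depend on $m$.

To control the last term, let $O_\delta=\{\beta>\delta\}\setminus O$ for $\delta>0$. This set is invariant and has finite measure. Since $p^\perp\cdot\nabla k=0$, the periodic functions
\[
\hat k=\int_{O_\delta}k\,d\mu,\qquad\check k=\int_{O_\delta}\frac{p_1}{p_2}\,k\,d\mu
\]
satisfy $\partial_1\hat k=\partial_2\check k$. Since $K_*$ is curl free, there is $\phi\in H^1(\Y)$ with $\nabla\phi=(k_*-1,0)$. Testing with $\phi$ gives $\int_Y(k_*-1)\hat k=0$, and therefore
\[
\mu(O_\delta)\|k_*-1\|_Y^2=\int_{O_\delta}\int_Y(k_*-1)(k_*-k)\,dy\,d\mu .
\]
By Cauchy--Schwarz, the left-hand side is at most $2\int_{O_\delta}\|\tK\|_Y^2\,d\mu$. We let $\delta\to0$ and use \eqref{eq:angle} and \eqref{eq:beta} to get
\[
\int_{O^c}\Big|\int_Y\Phi\det\tK\,dy\Big|\,d\mu\le\frac C{\sqrt m}\int_{O^c}b\,d\mu .
\]
Fix $m$ so large that $C/\sqrt m\le\frac34$. By \eqref{eq:onO} and \eqref{eq:b}, the limit in \eqref{eq:limit} is then at least $-\frac34$.
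\end{proof}

\begin{proposition}\label{P:cell}
There is a function $\omega$ as in Theorem~\ref{T:main} with the following property. Let $\kappa\in(0,\infty)$ and $A\in\mathcal G_\kappa$, and let $(B_0,K_0)$ be a minimizer for $Q^\kappa(A)$. Then
\begin{equation}\label{eq:cell}
J(P)\ge Q^\kappa(A)+\tfrac15\big\langle q(y,B-B_0,K-K_0)\big\rangle\qquad\text{for all }P\in\mathcal P_\kappa(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Phi$ be given by \eqref{eq:airy}. Then the last term in \eqref{eq:expand} vanishes. By Lemma~\ref{L:airy}(c), the estimate \eqref{eq:cell} holds whenever $\|\nabla^2\Phi\|_Y\le2c_1$.

\textbf{Step 1.} Suppose that $\kappa_*(A)\le\kappa$. The minimizer has energy at most $Q^0(A)$, and its bending part is at least $Q^\infty(A)$. Hence $\int_YQ_2(y,B_0)\le Q^0(A)-Q^\infty(A)$. Now \eqref{eq:airybound} gives $\|\nabla^2\Phi\|_Y\le2c_1\kappa_*(A)/\kappa\le2c_1$.

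\textbf{Step 2.} Let $A=a\,\nu\otimes\nu$ with $T(\nu)<\infty$, and let $\Psi$ attain $T(\nu)$. Apply \eqref{eq:expand} to the triple $(0,aK_\nu,\Psi)$ and to the Dirac mass at $(B_0,K_0)$. With $\tK=K_0-aK_\nu$, this gives
\begin{equation}\label{eq:compare}
0\ge Q^\kappa(A)-Q^0(A)\ge\int_Y\big(q(y,B_0,\tK)+\Psi\det\tK\big)\,dy-\kappa T(\nu)\|B_0\|_Y .
\end{equation}
Suppose that $T(\nu)\le T_*$. Since $T_*\le2c_1$, Lemma~\ref{L:airy}(c) applies to $\Psi$, and the integral is at least $\int_YQ_2(y,B_0)$. It follows that $\int_YQ_2(y,B_0)\le\kappa^2T_*^2/c_1$. By \eqref{eq:airybound}, again $\|\nabla^2\Phi\|_Y\le2c_1$.

\textbf{Step 3.} We claim that for each $i\in\N$ there is $\bar\kappa_i>0$ such that \eqref{eq:cell} holds for $A=\nu\otimes\nu$ whenever $T(\nu)\le i$ and $\kappa\le\bar\kappa_i$. If not, it fails for some $\kappa_j\to0$ and $\nu_j\to\nu$ with $T(\nu_j)\le i$, and for minimizers $(B_j,K_j)$ with Airy functions $\Phi_j$.

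We may assume that the $\nu_j$ are either all equal or pairwise non-parallel. In the second case the ranges of the $\Pi_{\nu_j}$ are mutually orthogonal modulo constants. Then $q_{\nu_j}$ converges to a constant, and $k_{\nu_j}\to1$ in $L^2$. In both cases Lemma~\ref{L:stable} applies to the triples $(0,K_{\nu_j},\Psi_j)$, where $\Psi_j$ attains $T(\nu_j)$. For large $j$, \eqref{eq:compare} therefore gives
\[
\frac15\int_Yq(y,B_j,K_j-K_{\nu_j})\,dy\le i\,\kappa_j\|B_j\|_Y .
\]
Thus $\|B_j\|_Y+\|K_j-K_{\nu_j}\|_Y\le C\kappa_j$, and also $(Q^0-Q^{\kappa_j})(\nu_j\otimes\nu_j)\le C\kappa_j^2$. By \eqref{eq:airybound}, $\Phi_j$ is bounded in $H^2$. So Lemma~\ref{L:stable} applies to $(B_j,K_j,\Phi_j)$ as well. Together with \eqref{eq:expand} it yields \eqref{eq:cell} for large $j$. This contradiction proves the claim.

Set $\omega(T)=0$ for $T\le T_*$, and $\omega(T)=\max_{1\le i\le\lceil T\rceil}1/\bar\kappa_i$ otherwise. For $a\ne0$, the map $(B,K)\mapsto(B/|a|,K/a)$ sends $\mathcal P_\kappa(a\,\nu\otimes\nu)$ to $\mathcal P_{\kappa/|a|}(\nu\otimes\nu)$ and divides all energies by $a^2$. Hence the claim covers the remaining elements of $\mathcal G_\kappa$.
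\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (lower bound)]
Take $P_{x'}$ from Proposition~\ref{P:strain} and write $A=\secf(x')$. If $A\in\mathcal G_\kappa$, then $J(P_{x'})\ge Q^\kappa(A)$ by Proposition~\ref{P:cell}. Otherwise $\kappa'=\kappa_*(A)>\kappa$. The map $(B,K)\mapsto(\frac\kappa{\kappa'}B,K)$ sends $\mathcal P_\kappa(A)$ to $\mathcal P_{\kappa'}(A)$ and does not increase $J$. Since $A\in\mathcal G_{\kappa'}$, we get $J(P_{x'})\ge Q^{\kappa'}(A)$. Integration over $S$ proves (i).
\end{proof}

The upper bound relies on the following result, which rests on work of Hornung \cite{Hor} and Schmidt \cite{Sch}. It is the only place where the piecewise $C^1$ regularity of $\partial S$ enters.

\begin{lemma}[{\cite[Lemma 4.3]{HNV}}]\label{L:dense}
There is a $W^{2,2}$-dense subset $\mathcal A(S)$ of $\WW$, contained in $C^\infty(\overline S,\R^3)$, with the following property. If $u\in\mathcal A(S)$ and $\overline B\in C^\infty(\overline S,\Sy)$ vanishes near $\{\secf=0\}$, then $\overline B=\sym\nabla'g+\alpha\secf$ for some $g\in C^\infty(\overline S,\R^2)$ and $\alpha\in C^\infty(\overline S)$.
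\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main} (upper bound)]
Let $\mathcal E''$ be the upper $\Gamma$-limit of $h^{-2}\mathcal E^{h,\e}$ in $L^2$, and let $f=\inf_NQ_N^\kappa$. We must show that $\mathcal E''(u)\le\int_Sf(\secf)$. As an infimum of continuous functions, $f$ is upper semicontinuous, and $0\le f(A)\le c_2|A|^2$. So $\int_Sf(\secf)$ is upper semicontinuous under strong $W^{2,2}$-convergence. Since $\mathcal E''$ is lower semicontinuous, we may assume that $u\in\mathcal A(S)$. Let $S_0=\{x'\in S:\secf\ne0\}$.

\textbf{Step 1.} We use an ansatz of the type found in \cite{HNV,Vel}. Let $\overline B(x')$, $\zeta(x',y)$, $\varphi(x',y)$ and $d(x,y)$ be smooth, $NY$-periodic in $y$, and compactly supported in $S_0$ with respect to $x'$. Take $g,\alpha$ from Lemma~\ref{L:dense} and put
\[
R=(\nabla'u,n),\qquad w=\nabla'\alpha-\secf g-\tfrac1\kappa\nabla'\varphi,\qquad\widetilde d=d-\big(w,\tfrac1{2\kappa}|\nabla_y\varphi|^2\big).
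\]
Evaluating all functions of $y$ at $y=x'/\e$, define
\[
u^h=u+R\left[\begin{pmatrix}hg+h\e(\zeta+x_3\nabla_y\varphi)\\ hx_3+h\alpha-\e^2\varphi\end{pmatrix}+h^2\int_0^{x_3}\widetilde d(x',s,y)\,ds\right].
\]
Then $u^h\to u$ uniformly. We have $\partial_i\partial_ju=-\secf_{ij}n$, $\nabla'n=\nabla'u\secf$ and $\e^2/h\to1/\kappa$. Hence, uniformly in $\Omega$,
\[
R^t\nabla_hu^h=\Id+\e Z+hG+o(h),\qquad Z=\begin{pmatrix}0&\nabla_y\varphi\\-(\nabla_y\varphi)^t&0\end{pmatrix},
\]
where
\[
G=\iota\Big(\nabla'g+\alpha\secf+\nabla_y\zeta-\tfrac1\kappa\varphi\secf+x_3(\secf+\nabla_y^2\varphi)\Big)+e_3\otimes(w,0)+\widetilde d\otimes e_3 .
\]
The matrix $Z$ is skew, and $Z^tZ=\iota(\nabla_y\varphi\otimes\nabla_y\varphi)+|\nabla_y\varphi|^2e_3\otimes e_3$. Therefore
\begin{align*}
\frac{\sqrt{(\nabla_hu^h)^t\nabla_hu^h}-\Id}h&=\sym G+\frac1{2\kappa}Z^tZ+o(1)\\
&=\iota(B+x_3K)+\sym(d\otimes e_3)+o(1),
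\end{align*}
with $(B,K)$ given by \eqref{eq:BK} for $A=\secf(x')$. By frame indifference, \eqref{eq:rem} and the Riemann--Lebesgue lemma,
\[
h^{-2}\mathcal E^{h,\e}(u^h)\to\int_\Omega\fint_{NY}Q\big(y,\iota(B+x_3K)+d\otimes e_3\big)\,dy\,dx .
\]
Letting $d$ approach the pointwise minimizer in $L^2$, we obtain
\begin{equation}\label{eq:upper}
\mathcal E''(u)\le\int_S\fint_{NY}q(y,B,K)\,dy\,dx' .
\end{equation}

\textbf{Step 2.} Choose a sequence of smooth periodic triples $(\overline B_i,\zeta_i,\varphi_i)$ that starts with zero and contains, for every $N$, a dense set of competitors in Definition~\ref{D:cell}. Let $f_i(A)$ be the energy of the $i$-th triple. Since $H^2\subset W^{1,4}$ on the torus, $f=\inf_if_i$.

Fix $l\in\N$. Partition $S_0$ into Borel sets $S_1,\dots,S_l$ such that $f_i(\secf)=\min_{j\le l}f_j(\secf)$ on $S_i$. The first $l$ triples have a common period. Apply \eqref{eq:upper} to $\sum_{i\le l}\eta_i(x')(\overline B_i,\zeta_i,\varphi_i)$ with $\eta_i\in C_c^\infty(S_0,[0,1])$, and let $\eta_i$ tend almost everywhere to the indicator function of $S_i$. This gives
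\[
\mathcal E''(u)\le\int_S\min_{j\le l}f_j(\secf)\,dx' .
\]
Letting $l\to\infty$ proves (ii).
\end{proof}

The last part of the theorem rests on buckling over many cells, as does M\"uller's example in nonlinear homogenization \cite{Mu}.

\begin{proof}[Proof of Theorem~\ref{T:main} (failure of the one-cell formula)]
For a large integer $N$ and $\delta\in(0,1]$, let
\begin{gather*}
Q_2(y,X)=(2+\cos2\pi y_1)X_{11}^2+\delta X_{12}^2+N^4X_{22}^2,\\
A=(1,N^{-3/2})\otimes(1,N^{-3/2}).
\end{gather*}
This form comes from an admissible density. For symmetric $G$ take $Q(y,G)=Q_2(y,G'')+|Ge_3|^2$, and with $U=\sqrt{F^tF}$ set
\[
W(y,F)=Q(y,U-\Id)+\dist^2(F,\SO)-|U-\Id|^2 .
\]
For the direction $\nu$ of $A$ we have $k_\nu=1$, and $\Psi=-\frac{\nu_1^2}{6\nu_2^2}\cos2\pi y_1$ shows that $T(\nu)<\infty$. By \eqref{eq:scaling}, it suffices to prove $Q_N^\kappa(A)<Q^\kappa(A)$ for $\kappa=N^{-2}$.

Consider a one-cell minimizer. Comparison with the zero corrector bounds its energy by $1$, so $\|B_{22}\|_Y+\|\partial_2^2\varphi\|_Y\le CN^{-2}$. Poincar\'e's inequality in $y_2$ gives the same bound for $\|\partial_2\varphi\|_Y$. Testing the $22$-component of \eqref{eq:BK} with $\cos2\pi y_1$, we find
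\[
N^{-3}\Big|\int_Y\varphi\cos2\pi y_1\Big|\le\kappa\|B_{22}\|_Y+\tfrac12\|\partial_2\varphi\|_Y^2\le CN^{-4}.
\]
Since $K_{11}^2\ge1+2\partial_1^2\varphi$, it follows that
\begin{equation}\label{eq:one}
12\,Q^\kappa(A)\ge2-8\pi^2\int_Y\varphi\cos2\pi y_1\ge2-\frac CN,
\end{equation}
with $C$ independent of $N$ and $\delta$.

On $NY$ we use instead
\[
\varphi=\frac{\cos2\pi y_1}{8\pi^2}+\frac1{4\pi^2\sqrt N}\sum_{l=2}^3\cos2\pi\Big(ly_1+\frac{y_2}N\Big).
\]
Let $\Sigma=\frac12\nabla\varphi\otimes\nabla\varphi-\varphi A$. The $y_2$-average of $\frac12(\partial_2\varphi)^2$ is $(1+\cos2\pi y_1)/(8\pi^2N^3)$, so the $y_2$-average of $\Sigma_{22}$ is constant. By Parseval's identity, the $y_1$-average of $\Sigma_{11}$ is constant too. We can therefore choose $\overline B$ and a smooth periodic $\zeta$, independent of $\delta$, with $B_{11}=B_{22}=0$. Moreover,
\[
K_{11}=1-\tfrac12\cos2\pi y_1+O(N^{-1/2}),\qquad K_{22}=O(N^{-5/2}).
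\]
Consequently,
\[
12\,Q_N^\kappa(A)\le\tfrac74+CN^{-1/2}+C(N)\,\delta .
\]
We choose first $N$ large and then $\delta$ small. Comparison with \eqref{eq:one} gives $Q_N^\kappa(A)<Q^\kappa(A)$. The statement about the cylinder follows from (ii).
\end{proof}

\end{document}
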